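\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ee}{\mathsf e}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fI}{\mathfrak I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\newcommand{\bq}{\mathbf q}
\newcommand{\bd}{\mathbf d}
\newcommand{\ang}[1]{\langle #1\rangle}
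\DeclareMathOperator{\Kl}{Kl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\slp}{sl}

\begin{document}

\title{\scshape The Voronoi formula on GL($n$) with modulus below the level}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zhou proved a Voronoi formula of Miller--Schmid type for forms of level $N$ on GL(3), under the hypothesis that $N$ divides the modulus. We first extend his formula to GL($n$). We then determine all the moduli for which it holds for a given newform. It holds for every multiple of a divisor $N^*$ of $N$, which can be as small as $N^{1/(n-1)}$. If the primes dividing $N$ are at least $n-1$, as is always true on GL(3), there are no other moduli, apart from two sporadic cases. We show that these restrictions are necessary, and we give a criterion in terms of gamma factors which has no restriction.

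\medskip\noindent MSC: 11F30 (Primary), 11F55, 11F70, 22E50
\end{abstract}

\tableofcontents

\section{Introduction}

A Voronoi formula converts a sum of Fourier coefficients, twisted by an additive character modulo $c$, into a dual sum. On $\GL_2$ it is simplest when the level $N$ divides $c$. The same coefficients then appear on both sides, and neither the level nor a root number is visible (see \cite[Appendix]{KMV}).

In higher rank and level one the formula is due to Miller and Schmid \cite{MS1,MS2}; other proofs are in \cite{GL,KZ}. Ichino and Templier \cite{IT} allow a level coprime to $c$, and Corbett \cite{Co} allows every $c$. In these general formulas the dual side contains $p$-adic Bessel transforms, which depend on the local representations at $p\mid N$. Zhou \cite{Zh} found that on $\GL_3$ the level one shape, with classical Kloosterman sums, survives whenever $N\mid c$, and he expected the same on $\GL_n$. In this paper we determine exactly when it survives.

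Let $n\ge3$. Let $F$ be a cusp form on $\GL_n$ for $\Gamma_0(N)$, with Fourier--Whittaker coefficients $A_F$. Let $\psi$ be the primitive character inducing its nebentypus, and let $N_\psi$ be the conductor of $\psi$. For a positive integer $c$ and tuples of positive integers $\bq=(q_1,\dots,q_{n-2})$ and $\bd=(d_1,\dots,d_{n-1})$, put
\[
c_0=c,\qquad c_i=\frac{c_{i-1}q_i}{d_i}\quad(1\le i\le n-2),\qquad
Y=\frac{d_1^{n-1}d_2^{n-2}\cdots d_{n-1}}{c^n\,q_1^{n-2}q_2^{n-3}\cdots q_{n-2}} .
\]
Sums over $\bd$ run over the tuples for which all the $c_i$ are integers. With $e(x)=\exp(2\pi ix)$, the hyper-Kloosterman sum is
\[
\Kl(a;c,\bq,\bd)=\sum_{\substack{x_i\in(\Z/c_i\Z)^\times\\ 1\le i\le n-2}}
e\Big(\frac{d_1ax_1}{c_0}+\frac{d_2\bar x_1x_2}{c_1}+\dots+\frac{d_{n-1}\bar x_{n-2}}{c_{n-2}}\Big).
\]
The formula in question is
\begin{equation}\label{V}
\sum_{k=1}^\infty\frac{A_F(k,\bq)}{k^s}\,e\Big(-\frac{\bar ak}{c}\Big)
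=c\,\psi(a)\sum_\pm\mathsf G_\pm(s)\sum_{\bd}\frac{A_F(\bd)}{d_1\cdots d_{n-1}}\Kl(\pm a;c,\bq,\bd)\,Y^s ,
\end{equation}
with the archimedean factors $\mathsf G_\pm$ of \eqref{Gpm}. The left side converges for $\Re s$ large, the right side converges for $-\Re s$ large, and equality is meant after analytic continuation. For $n=3$ the sum $\Kl$ is $S(aq_1,d_2;cq_1/d_1)$, and \eqref{V} is the formula in the main theorem of \cite{Zh}. We call $c$ \emph{admissible} for $F$ if $N_\psi\mid c$ and \eqref{V} holds for all $\bq$ and all $a$ coprime to $c$.

There are two scenarios. In the first, $N\mid c$, and we prove that $c$ is admissible for every $F$ (Theorem \ref{first}). In the second, $N\nmid c$, and we take $F$ to be a newform of level $N$. Let $\pi=\otimes\pi_v$ be its representation and $\omega$ the central character. Let $I(\ell)$ be the group of matrices in $\GL_n(\Z_p)$ which are upper triangular modulo $p^\ell$. For $\ell\ge\max(2,v_p(N_\psi)+1)$, a \emph{Borel vector of level $\ell$} in $\pi_p$ is a vector $v\neq0$ with
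\[
\pi_p(k)v=\omega_p(k_{nn})v\qquad\text{for all }k\in I(\ell).
\]
Define a divisor $N^*$ of $N$ by letting $v_p(N^*)$ be the smaller of $v_p(N)$ and the least level of a Borel vector in $\pi_p$.

Our main result (Theorem \ref{main}) says that every multiple of $N^*$ is admissible. If the primes dividing $N$ are at least $n-1$, it says that
\begin{equation}\label{iff}
c\text{ is admissible}\quad\Longleftrightarrow\quad N^*\mid c,
\end{equation}
except possibly in the two cases
\begin{equation}\label{sporadic}
n=3,\quad 2^3\,\|\,c,\quad 2^8\,\|\,N;\qquad\qquad n=4,\quad 3^2\,\|\,c,\quad 3^8\,\|\,N.
\end{equation}
In particular \eqref{iff} holds for every newform on $\GL_3$ with $v_2(N)\neq8$. We always have
\[
N^*\mid N\mid (N^*)^{n-1},
\]
and $N=(N^*)^{n-1}$ does occur (Theorem \ref{small}). For example, for each $p$ there is a newform on $\GL_3$ of level $p^4$ for which Zhou's formula holds exactly when $p^2\mid c$.

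The restrictions on \eqref{iff} cannot be removed. There are counterexamples in both cases of \eqref{sporadic}, and at every prime $p\le n-2$ (Theorem \ref{counter}). For all $n$, $N$ and $c$, Theorem \ref{criterion} gives a necessary and sufficient condition for admissibility in terms of the quotients
\begin{equation}\label{Delta}
\Delta_p(s,\chi)=\frac{\gamma(s,\pi_p\otimes\chi)}{\gamma(s,\omega_p\chi)\,\gamma(s,\chi)^{n-1}},
\end{equation}
where $\chi$ has conductor $p^{v_p(c)}$.

That $\Delta_p=1$ for highly ramified $\chi$ is the stability of gamma factors of Deligne \cite{De} and Jacquet--Shalika \cite{JS}. Deligne and Henniart \cite{DH} showed that it suffices for the depth of $\chi$ to exceed twice that of $\pi_p$, which at best corresponds to $c$ of size about $N^{2/n}$. Assing \cite{As} proved a quantitative stability theorem for generic representations, and used it to express certain local Bessel transforms by hyper-Kloosterman sums. This is the work closest to our first scenario. These results are sufficient conditions. Our main local result (Theorem \ref{local}) goes the other way: it produces a Borel vector from stability at a single conductor. It does not assume that $\pi_p$ is tame.

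As in \cite{KZ}, we pass from Kloosterman sums to Gauss sums. The first scenario then follows from the local functional equation of \cite{JPSS2}, by a variant of the unramified computation in \cite{IT}. For Theorem \ref{local} we evaluate non-abelian Gauss sums in the manner of Bushnell and Fr\"ohlich \cite{BF}, on the regular representations of $\GL_n(\Z/p^\ell\Z)$ studied in \cite{Hi,KOS,SS}. Such a representation comes from a character of $\Z_p[\beta]^\times$ for a matrix $\beta$, and the twisted gamma factors give the values of this character at the elements $u+\beta$, $u\in\Z_p^\times$. The condition $p\ge n-1$ is what makes these elements, with the scalars, generate the group.

\section{The first scenario}

\subsection{Background on automorphic forms}\label{background}

Let $\ee$ be the character of $\A/\Q$ which equals $e$ on $\mathbb R$. We use the same letter for its local components, and all local factors are taken with respect to them. We write $\pi\chi$ for $\pi\otimes\chi$, and $\fa(\cdot)$ for the exponent of the conductor. We put $\rho=(n-1)/2$. The measures $\mathrm dx$ and $\mathrm d^\times y$ give volume one to $\Z_p$ and $\Z_p^\times$.

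A cusp form $F$ for $\Gamma_0(N)$ is, adelically, a finite sum of vectors in cuspidal representations $\pi$ of $\GL_n(\A)$. We assume that these have the same central character $\omega$, of finite order, and the same component $\pi_\infty$, and that the Whittaker function of $F$ is $W_\infty W$. Here $W$ is a function on $\GL_n(\A_f)$, right invariant under the matrices in $\GL_n(\widehat\Z)$ with last row $\equiv(0,\dots,0,1)\bmod N$. This includes the Maass forms of \cite{Zh}. We have $\omega=\bar\psi$ on $\widehat\Z^\times$. For $m=(m_1,\dots,m_{n-1})$ put
\[
t(m)=\diag(m_1\cdots m_{n-1},\dots,m_1m_2,m_1,1),\qquad \delta(m)=\prod_i m_i^{i(n-i)/2}.
\]
Then $A_F(m)=\delta(m)W(t(m))$. For positive rational $m_i$ this vanishes unless they are integers. If $W=\prod W_p$, we define $A_p$ from $W_p$ in the same way. We put
\begin{equation}\label{Gpm}
\mathsf G_\pm(s)=\tfrac12\big(\gamma(1-s,\pi_\infty)^{-1}\pm\gamma(1-s,\pi_\infty\otimes\mathrm{sgn})^{-1}\big).
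\end{equation}

The form $F$ is a newform of level $N$ if it lies in one $\pi$, of conductor $N$, and $W(1)=1$ (see \cite{JPSS1}). Write $L(s,\pi_p)=\prod_{i=1}^r(1-\alpha_ip^{-s})^{-1}$ with $\alpha_i\ne0$, and put $\alpha_i=0$ for $i>r$. By \cite[Theorem 4.1]{Mi} or \cite{Ma}, a newform satisfies
\begin{equation}\label{schur}
A_p(m)=s_\nu(\alpha_1,\dots,\alpha_n)\qquad\text{if }t(m)=\diag(p^{\nu_1},\dots,p^{\nu_n}),
\end{equation}
where $s_\nu$ is the Schur polynomial.

The factor $\gamma(s,\pi_p)$ is the product of the $\gamma(s,\tau_j)$ over the supercuspidal support of $\pi_p$. If a supercuspidal $\tau$ on $\GL_d$ is not an unramified character, then $\gamma(s,\tau)$ is a monomial in $p^{-s}$ of degree $\fa(\tau)\ge d$. The unramified character with value $\alpha$ at $p$, which we also call $\alpha$, has gamma factor $(1-\alpha p^{-s})/(1-\alpha^{-1}p^{s-1})$. In a product of such factors the pole with $|\alpha|$ largest is not cancelled. Hence
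\begin{equation}\label{monomial}
\prod_j\gamma(s,\tau_j)\text{ is a monomial}\iff\text{no $\tau_j$ is an unramified character.}
\end{equation}

\subsection{Gauss sums}

For a character $\chi$ of $\Q_p^\times$ define
\[
g_\chi(z)=\int_{\Z_p^\times}\chi(zu)\ee(zu)\dd^\times u .
\]
This depends only on $v_p(z)$. We have $g_1(z)=1,\ -1/(p-1),\ 0$ according as $v_p(z)\ge0$, $v_p(z)=-1$, $v_p(z)\le-2$. If $\chi$ has conductor $c=p^\ell>1$, then $g_\chi(z)=0$ unless $v_p(z)=-\ell$, and
\begin{equation}\label{tate}
\gamma(1-s,\chi)=c^{s-1}\varphi(c)\,g_{\chi^{-1}}(1/c)=\frac{c^s}{\chi(-1)\varphi(c)\,g_\chi(1/c)} .
\end{equation}

In local formulas we drop the subscript $p$ from $\pi$, $\omega$, $\chi$. The numbers $c$, $q_i$ are then replaced by their $p$-parts, and $k$, $d_i$ run over powers of $p$. Define
\begin{align*}
\cL_p&=\sum_k\frac{A_p(k,\bq)}{k^s}\,g_{(\omega\chi)^{-1}}(k/c),\\
\cR_p^0&=c\sum_{\bd}\frac{A_p(\bd)\,Y^s}{d_1\cdots d_{n-1}}\prod_{i=1}^{n-2}\varphi(c_i)\prod_{i=1}^{n-1}g_\chi(d_i/c_{i-1}),
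\qquad \cR_p=\chi(-1)^{n-1}\gamma(1-s,\pi\chi)\,\cR_p^0 .
\end{align*}
The sums over $k$ and over $d_{n-1}$ are $\GL_n\times\GL_1$ zeta integrals, so these are rational functions of $p^{-s}$. Since $\prod d_i/c_{i-1}=cY$, an unramified twist of $\chi$ shifts $s$ and multiplies $\cL_p$ and $\cR_p$ by the same constant.

\begin{lemma}\label{reduction}
Suppose that $F$ lies in one $\pi$, that $W=\prod W_p$, and that $N_\psi\mid c$. Let $T$ be the set of primes dividing $cNq_1\cdots q_{n-2}$. Then \eqref{V} holds for all $a$ if and only if $\prod_{p\in T}\cL_p=\prod_{p\in T}\cR_p$ for every idele class character $\chi$ of finite order with conductor dividing $c$.
\end{lemma}

\begin{proof}
Both sides of \eqref{V} are functions of $a\in(\Z/c\Z)^\times$. Multiply them by $\omega\chi(a)$ and average over $a\in\widehat\Z^\times$. On the finite adeles we have $\ee(z)=e(-z)$ for rational $z$, and $\chi(z)=1$ if also $z>0$. So the left side becomes $\prod_p\cL_p$.

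In $\Kl$ take $ax_1,\bar x_1x_2,\dots,\bar x_{n-2}$ as independent variables in $\widehat\Z^\times$. The right side becomes
\[
\big(\mathsf G_+(s)+\chi_\infty(-1)\mathsf G_-(s)\big)\prod_p\chi_p(-1)^{n-1}\cR_p^0 ,
\]
and the first factor is $\gamma(1-s,\pi_\infty\chi_\infty)^{-1}$. For $p\notin T$ we have $\cL_p=L(s,\tilde\pi_p\chi_p^{-1})$ and $\cR_p^0=L(1-s,\pi_p\chi_p)$. The lemma follows from the functional equation
\[
L^T(1-s,\pi\chi)=L^T(s,\tilde\pi\chi^{-1})\prod_{v\in T\cup\{\infty\}}\gamma(1-s,\pi_v\chi_v).\qedhere
\]
\end{proof}

\subsection{The left side}

Let $\pi$ be a generic representation of $\GL_n(\Q_p)$ and let $c=p^\ell$. Let $W$ be a Whittaker function of $\pi$, invariant under the matrices in $\GL_n(\Z_p)$ with last row $\equiv(0,\dots,0,1)\bmod c$. Let $n_j(x)$ and $w_j(x)$ be the matrices $\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}0&1\\1&x\end{smallmatrix}\right)$, placed in rows and columns $j,j+1$. The product $w_1(x_1)\cdots w_{j-1}(x_{j-1})$ is $\left(\begin{smallmatrix}0&1\\1_{j-1}&x\end{smallmatrix}\right)\in\GL_j$. For $1\le j\le n-1$ put
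\begin{align*}
Z(g)&=\int W\big(\diag(1_{n-1},y^{-1})g\big)\chi(y)^{-1}|y|^{s-\rho}\dd^\times y,\\
\Lambda_j(g)&=\iint W\big(\diag(y,1_{n-1})w_1(x_1)\cdots w_{j-1}(x_{j-1})g\big)\chi(y)|y|^{1-s-\rho}\dd x\dd^\times y .
\end{align*}
These converge absolutely for $\Re s$ large and for $-\Re s$ large, respectively. By \cite[Theorem 2.7]{JPSS2}, applied to the translate of $W$ by $w_1(0)\cdots w_{n-1}(0)g$, the quotient $Z(g)/L(s,\tilde\pi\chi^{-1})$ is entire and
\begin{equation}\label{jpss}
Z(g)=\chi(-1)^{n-1}\gamma(1-s,\pi\chi)\,\Lambda_{n-1}(w_{n-1}(0)g).
\end{equation}
We take $g=n_{n-1}(1/c)\,t(1,\bq)$. Moving the unipotent matrix to the left produces $\ee(y/c)$, and we get
\begin{equation}\label{left}
Z(g)=\frac{\cL_p}{\omega\chi(c)\,\delta(1,\bq)} .
\end{equation}

\subsection{The right side}

We have to compute $\Lambda_{n-1}(w_{n-1}(1/c)t(1,\bq))$. For a diagonal matrix $t$ and a given $j$, let $t^x$ be obtained by replacing $(t_j,t_{j+1})$ with $(t_j/x,\,xt_{j+1})$. We use
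\begin{equation}\label{iwasawa}
\begin{pmatrix}0&1\\1&x\end{pmatrix}\begin{pmatrix}t_j&\\&t_{j+1}\end{pmatrix}
=\begin{pmatrix}1&1/x\\&1\end{pmatrix}\begin{pmatrix}-t_j/x&\\&xt_{j+1}\end{pmatrix}\begin{pmatrix}1&\\ t_j/(xt_{j+1})&1\end{pmatrix}.
\end{equation}
For $j=n-1$, $x=1/c$ and $t=t(1,\bq)$, the last matrix has lower entry $c$, so it fixes $W$. This is the only place where the level is used. It remains to compute $\Lambda_{n-1}(n_{n-1}(c)\,t(1,\bq)^{1/c})$.

Let $j\le n-2$, and let $z$ and the entries of $t$ be integral powers of $p$. Moving $n_{j+1}(z)$ to the left gives
\[
\Lambda_{j+1}(n_{j+1}(z)t)=\int_{\Q_p}\ee(xz)\Lambda_j(w_j(x)t)\dd x .
\]
Suppose that $Q=zt_j/t_{j+1}$ is an integer. The integrand is then constant on $(Q/z)\Z_p$, so on this set we may replace it by its average over $(Q/z)\Z_p^\times$. Multiplying the $j$-th row of $g$ by a unit $u$ multiplies $\Lambda_j(g)$ by $\chi(u)^{-1}$. Hence \eqref{iwasawa} gives
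\[
\Lambda_j(w_j(ux)t)=\chi(u)\Lambda_j(n_j(1/x)t^x)\qquad\text{for }|x|\ge|Q/z| .
\]
Splitting the integral according to $|x|$, we obtain
\begin{equation}\label{recursion}
\Lambda_{j+1}(n_{j+1}(z)t)=\frac zQ\sum_{C=1,p,p^2,\dots}\varphi(C)\,\chi(C/Q)\,g_\chi(Q/C)\,\Lambda_j\big(n_j(zC/Q)\,t^{Q/(zC)}\big).
\end{equation}

We apply \eqref{recursion} for $j=n-1-i$ with $i=1,\dots,n-2$. At the $i$-th step we write $C=c_i$, we define $d_i$ by $q_i/c_i=d_i/c_{i-1}$, and we put $z_i=z_{i-1}c_i/q_i$, starting from $z_0=c$. By induction, before this step $z=z_{i-1}$, and the entries $j,j+1$ of $t$ are $q_1\cdots q_i$ and $z_{i-1}q_1\cdots q_{i-1}$. Thus $Q=q_i$, and after the step these entries are $z_iq_1\cdots q_i$ and $d_1\cdots d_i/c$.

In the last integral $\Lambda_1$, the shell $y\in Y\Z_p^\times$ with $Yz_{n-2}=d_{n-1}/c_{n-2}$ contributes
\[
W\big(c^{-1}t(\bd)\big)\,\chi(z_{n-2})^{-1}g_\chi(d_{n-1}/c_{n-2})\,Y^{s+\rho-1}.
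\]
This vanishes unless all the $d_i$ are integers. The factors $\chi(z_i/z_{i-1})$ from \eqref{recursion} combine with $\chi(z_{n-2})^{-1}$ to give $\chi(c)^{-1}$. We have $z_i=c^{i+1}\prod_{j\le i}q_j^{i-j}d_j^{j-i-1}$. A comparison of exponents now shows that $Y$ is the number defined in the introduction, and that
\[
\frac{\delta(1,\bq)}{\delta(\bd)}\,Y^{\rho-1}\prod_{i=1}^{n-2}\frac{z_{i-1}}{q_i}=\frac{c}{d_1\cdots d_{n-1}} .
\]
Therefore $\Lambda_{n-1}(w_{n-1}(1/c)t(1,\bq))=\cR_p^0/(\omega\chi(c)\delta(1,\bq))$. With \eqref{jpss} and \eqref{left} this proves the following.

\begin{proposition}\label{localidentity}
If $W_p$ is invariant under the matrices in $\GL_n(\Z_p)$ with last row $\equiv(0,\dots,0,1)$ modulo $c$, then $\cL_p=\cR_p$ for all $\chi$ and $\bq$.
\end{proposition}

\subsection{The theorem}

\begin{theorem}\label{first}
Let $F$ be a cusp form on $\GL_n$ for $\Gamma_0(N)$, not necessarily a newform or a Hecke eigenform. Then every multiple of $N$ is admissible for $F$, and the two sides of \eqref{V} continue to an entire function.
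\end{theorem}

\begin{proof}
By linearity we may assume that $F$ is as in Lemma \ref{reduction}. Now apply Proposition \ref{localidentity} at every prime. The function is entire by \eqref{left}, since the $L(s,\tilde\pi\chi^{-1})$ are entire.
\end{proof}

\section{The second scenario}

In this section $F$ is a newform of level $N$, and $N_\psi\mid c$. Put
\[
S=\{p:\ v_p(c)<v_p(N)\}.
\]

\subsection{Gamma factors}

\begin{lemma}\label{constants}
The modulus $c$ is admissible if and only if there are constants $\lambda_p$, $p\in S$, with product $1$, such that
\begin{equation}\label{prop}
\cR_p=\lambda_p\cL_p\qquad\text{for all $\bq$ and all $\chi$ with }\fa(\chi)\le v_p(c).
\end{equation}
\end{lemma}

\begin{proof}
Sufficiency follows from Lemma \ref{reduction} and Proposition \ref{localidentity}. Conversely, take $\bq=(1,\dots,1)$. Choose $\chi$ so that $\fa(\omega_p\chi_p)$ equals $v_p(c)$ when $v_p(c)\ge2$, and equals $0$ otherwise. Then every $\cL_p$ is non-zero, because its term $k=1$ is non-zero. The quotients $\cR_p/\cL_p$ are rational in the algebraically independent functions $p^{-s}$, and their product is $1$. So each is a constant $\lambda_p$. Now change $\chi|_{\Z_p^\times}$ and $\bq$ at one prime $p$. The other components of $\chi$ change by unramified twists, which leave their quotients unchanged. This gives \eqref{prop}.
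\end{proof}

We call the prime $2$ \emph{special} if $2\,\|\,c$ and $\pi_2$ is induced from $n-2$ unramified characters and a supercuspidal representation of $\GL_2(\Q_2)$ of conductor $4$.

\begin{lemma}\label{cases}
Let $p\in S$, $\ell=v_p(c)$ and $\lambda_p\neq0$.
\begin{enumerate}
\item[(a)] If $\ell=0$, then \eqref{prop} does not hold.
\item[(b)] If $\ell\ge2$, then \eqref{prop} holds if and only if $\fa(\omega_p)<\ell$ and $\Delta_p(s,\chi)=\lambda_p$ for all $\chi$ with $\fa(\chi)=\ell$. In that case $|\lambda_p|=1$.
\item[(c)] If $\ell=1$, then \eqref{prop} implies $|\lambda_p|\le1$. It holds with a constant of modulus $1$ if and only if $p=2$ is special, and then $\lambda_2=-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take $\chi=1$ and $\bq=(1,\dots,1)$. As $s\to+\infty$ we have $\cL_p\to1$, whereas $\cR_p=\epsilon(1-s,\pi)L(s,\tilde\pi)$ is unbounded.

From now on $\ell\ge1$. If $r=n-1$ in \eqref{schur}, then $\pi$ is induced from unramified characters together with either one ramified character or an unramified twist of the Steinberg representation of $\GL_2$. This gives $\fa(\pi)=\max(1,\fa(\omega))\le\ell$, contrary to $p\in S$. Hence $r\le n-2$, and $A_p(m)=0$ whenever $p\mid m_1$. It follows that
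\[
\cL_p=A_p(1,\bq)\,g_{(\omega\chi)^{-1}}(1/c),
\]
and that $\cR_p$ has the factor $g_\chi(1/c)$. If $\fa(\chi)=\ell$, only the term $\bd=(1,\bq)$ survives in $\cR_p^0$. It has $c_i=cq_i$ and $Y=c^{-n}$. By \eqref{tate},
\begin{equation}\label{primitive}
\cR_p=\Delta_p(1-s,\chi)\,\cL_p\qquad\text{if }\fa(\chi)=\fa(\omega\chi)=\ell .
\end{equation}

(b) If $\fa(\omega)=\ell$, then $\chi=1$ gives $\cR_p=0\ne\cL_p$. If $\fa(\omega)<\ell$, both sides vanish for $\fa(\chi)<\ell$, and \eqref{primitive} covers the other $\chi$. Gamma factors of unitary representations have modulus $1$ on $\Re s=1/2$, so $|\lambda_p|=1$.

(c) We first claim that for $c=p$ and $\chi=1$,
\begin{equation}\label{closed}
\cR_p^0=\frac{p^{1-s}}{p-1}A_p(1,\bq)\prod_{i=1}^{n-1}\frac{\alpha_i-p^{-s}}{1-\alpha_ip^{s-1}}
\end{equation}
whenever $A_p$ is given by \eqref{schur} with $\alpha_n=0$. For odd $p$ and $|\alpha_1|=\dots=|\alpha_{n-1}|=1$, this is Proposition \ref{localidentity} for the representation induced from $\alpha_1,\dots,\alpha_{n-1}$ and a unitary character of conductor $p$. Fix the exponents $v_p(q_i)$. On each side of \eqref{closed} the coefficient of a given power of $p^s$ is a polynomial in the $\alpha_i$ and a rational function of $p$. So \eqref{closed} holds for all complex $\alpha_i$ and all $p$.

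Let the $\tau_j$, on $\GL_{n_j}$, be what remains of the supercuspidal support of $\pi$ after removing $\alpha_1,\dots,\alpha_r$. By \eqref{closed}, for $\chi=1$ and every $\bq$,
\begin{equation}\label{ratio}
\cR_p=\cL_p\cdot\frac{p^{1-s}(-p^{-s})^{n-1-r}\,\alpha_1\cdots\alpha_r}{(p-1)\,g_{\omega^{-1}}(1/p)}\prod_j\gamma(1-s,\tau_j).
\end{equation}
By \eqref{monomial}, the multiplier is constant exactly when no $\tau_j$ is an unramified character and $\fa(\tau_j)=n_j$ for all $j$. Then $|\epsilon(\frac12,\tau_j)|=|\omega_{\tau_j}(p)|$. So the multiplier has modulus $p^{1-(n-r)/2}$ if $\omega$ is unramified, and $p^{1/2-(n-r)/2}$ otherwise. Thus $|\lambda_p|\le1$, and equality requires $n-r=2$ and $\omega$ unramified.

Assume equality. If $\tau_1$ were a character, then \eqref{primitive} for $\chi=\tau_1^{-1}$ would contradict \eqref{monomial}. So there is a single $\tau$, supercuspidal on $\GL_2$ with $\fa(\tau)=2$. It corresponds to a tame character $\xi$ of the unramified quadratic extension, regular on $\F_{p^2}^\times$ and trivial on $\F_p^\times$, with $\xi(p)=-\omega_\tau(p)$. Let $\iota\in\F_{p^2}^\times$ have trace zero. Summing over $\F_p$-lines shows that a non-trivial character of $\F_{p^2}^\times/\F_p^\times$ has Gauss sum equal to $p$ times its value at $\iota$. Hence
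\[
\epsilon(\tfrac12,\tau\chi)=-\omega_\tau(p)\,\xi(\iota)\,\chi(-\iota^2)\qquad\text{if }\chi^2=1,\ \fa(\chi)\le1 .
\]
The multiplier in \eqref{ratio} is $\epsilon(\frac12,\tau)/\omega_\tau(p)=-\xi(\iota)$. If $p$ is odd and $\chi$ is ramified quadratic, then $\epsilon(\frac12,\chi)^2=\chi(-1)$, so $\Delta_p(s,\chi)=-\xi(\iota)\chi(\iota^2)=\xi(\iota)$. This contradicts \eqref{prop}. Thus $p=2$ is special. Conversely, if $2$ is special, only unramified $\chi$ occur and $\iota=1$, so \eqref{ratio} gives \eqref{prop} with $\lambda_2=-1$.
\end{proof}

\subsection{The criterion}

\begin{theorem}\label{criterion}
Let $F$ be a newform on $\GL_n$ of level $N$, and let $N_\psi\mid c$. Put $S'=S\setminus\{2\}$ and $\varepsilon=-1$ if $2$ is special, and put $S'=S$ and $\varepsilon=1$ otherwise. Then $c$ is admissible if and only if
\begin{enumerate}
\item[(i)] $v_p(c)\ge\max(2,v_p(N_\psi)+1)$ for every $p\in S'$, and
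\item[(ii)] $\prod_{p\in S'}\Delta_p(s,\chi_p)=\varepsilon$ for all $s$ and all characters $\chi_p$ with $\fa(\chi_p)=v_p(c)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The constants in Lemma \ref{constants} have modulus at most $1$ by Lemma \ref{cases}, and their product is $1$. So all have modulus $1$, and Lemma \ref{cases} gives (i) and (ii). Conversely, (ii) forces each $\Delta_p$ to be constant, since the $\chi_p$ vary independently. The same two lemmas then show that $c$ is admissible.
\end{proof}

\section{Borel vectors}

We fix $p$ and $\ell\ge2$, and we drop the subscript $p$. Let $\pi$ be an irreducible representation of $\GL_n(\Q_p)$ whose central character $\omega$ is unitary with $\fa(\omega)<\ell$. Put
\[
M=M_n(\Z_p),\quad K=M^\times,\quad K(j)=1+p^jM,\quad m=\lfloor\ell/2\rfloor,\quad m'=\ell-m,\quad\ang x=\ee(p^{-\ell}x).
\]
For a lattice $\fL$ of matrices let $\fL^*=\{y:\tr(y\fL)\subset p^\ell\Z_p\}$. Let $\fI$ be the order of matrices in $M$ which are upper triangular modulo $p^\ell$. Then $I(\ell)=\fI^\times$, and $\fI^*$ consists of the matrices in $M$ which are strictly upper triangular modulo $p^\ell$.

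\subsection{The Godement--Jacquet functional equation}

Let $\Phi$ be a locally constant function supported in $K$, and let $\widehat\Phi(y)=\int\Phi(x)\ee(\tr xy)\dd x$. By \cite[Theorem 3.3]{GJ}, for $v\in\pi$ and $-\Re s$ large,
\begin{equation}\label{gj}
\int\widehat\Phi(g)\,\pi(g)^{-1}v\,|\det g|^{1-s+\rho}\frac{\mathrm dg}{|\det g|^n}=\gamma(s,\pi)\int_K\Phi(g)\,\pi(g)v\dd g ,
\end{equation}
in the sense of matrix coefficients. Let $f(\pi)$ be $\fa(\pi)$ plus the degree of $L(s,\pi)^{-1}$. The expansion of $\gamma(s,\pi)$ in powers of $p^s$ begins with $p^{-f(\pi)s}$. If the integral on the right is non-zero, we get two consequences.
\begin{enumerate}
\item[(G1)] The support of $\widehat\Phi$ contains a matrix with $v_p(\det g)=-f(\pi)$.
\item[(G2)] If $v_p(\det g)=-j$ on the whole support, then $\gamma(s,\pi)$ is a monomial and $\fa(\pi)=j$.
\end{enumerate}

\begin{lemma}\label{stable}
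If $\pi$ has a Borel vector of level $\ell$, then $\Delta(s,\chi)=1$ whenever $\fa(\chi)=\ell$. Moreover $\fa(\pi)\le(n-1)\ell$.
\end{lemma}

\begin{proof}
Let $\fa(\chi)\le\ell$ and $(\chi_1,\dots,\chi_n)=(\chi,\dots,\chi,\omega\chi)$. In $\pi\chi$ the group $I(\ell)$ acts on the Borel vector by $\prod\chi_i(k_{ii})$. Let $\Phi$ be the inverse of this character, extended by zero. Then
\[
\widehat\Phi(p^{-\ell}y)=\vol(I(\ell))\,\mathbf 1_{\fI}(y)\prod_{i=1}^n\int_{\Z_p^\times}\chi_i(u)^{-1}\ang{uy_{ii}}\dd^\times u ,
\]
where $\vol(I(\ell))=(1-1/p)^np^{-n\ell\rho}$. If $\fa(\chi)=\ell$, this is supported on $I(\ell)$, where it is a multiple of $\prod\chi_i(y_{ii})$. Then \eqref{gj} and \eqref{tate} give $\gamma(s,\pi\chi)=\prod\gamma(s,\chi_i)$.

If $\chi=1$, then $p^{\ell-1}\mid y_{ii}$ for $i<n$ on the support. As $(n-1)(\ell-1)\ge\ell$, we get $p^\ell\mid\det y$. By (G1), $f(\pi)\le(n-1)\ell$.
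\end{proof}

\subsection{Regular characters}

For $\beta\in M$ put $\Psi_\beta(1+x)=\ang{\tr\beta x}$. The characters of $K(m')/K(\ell)$ are the $\Psi_\beta$, with $\beta$ taken modulo $p^m$. For any lattice $\fL$,
\begin{equation}\label{fourier}
\Phi=\Psi_\beta^{-1}\mathbf 1_{1+\fL}\quad\Longrightarrow\quad\widehat\Phi(p^{-\ell}y)=\vol(\fL)\,\ang{\tr y}\,\mathbf 1_{\beta+\fL^*}(y).
\end{equation}
We normalize twisting characters by $\chi(p)=1$, which only shifts $s$. A unit $u\in\Z_p^\times$ \emph{represents} $\chi$ if $\chi(1+x)=\ang{ux}$ for $x\in p^{m'}\Z_p$. Every $\chi$ with $\fa(\chi)=\ell$ is represented by a unit, and every unit represents such a $\chi$.

Suppose that $1+\fL^*$ is a subgroup of $K$ which acts on a vector $v$ of $\pi\chi$ by $\Psi_{u+\beta}$, and that $u+\beta+\fL\subset K$. Then \eqref{gj} and \eqref{fourier} give
\begin{equation}\label{gauss}
\gamma(s,\pi\chi)\,v=p^{n\ell(1-s+\rho)}\omega(p)^\ell\int_{u+\beta+\fL}\ang{\tr y}\,\chi(\det y)^{-1}\pi(y)^{-1}v\dd y .
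\end{equation}
This also holds for $n=1$, so it applies to the factors in the denominator of \eqref{Delta}.

We call $\beta$ \emph{regular} if it has a cyclic vector modulo $p$. Then $\beta$ is $K$-conjugate to the companion matrix of its characteristic polynomial. Its centralizer in $M/p^jM$ is $\cO/p^j\cO$, where $\cO=\Z_p[\beta]$. We write
\[
P(u)=\det(u+\beta)=u^n+\sigma_1u^{n-1}+\dots+\sigma_n,\qquad b=\sigma_1=\tr\beta,\qquad D(u)=\frac{P(u)}{u^{n-1}(u+b)} .
\]
If $\beta$ is also nilpotent modulo $p$, it preserves a unique complete flag in $\F_p^n$. Let $\fA\subset M$ be the order preserving this flag, and let $\fP$ be its radical. Then $\beta\in\fP$ and $\fP^n=p\fA$.

\begin{lemma}\label{exact}
Let $\beta$ be regular with $p\mid b$. Assume either that $\beta$ is nilpotent modulo $p$, or that $\ell$ is even and $u+\beta\in K$ for all units $u$. Put
\[
\fL=\fL^*=p^mM\quad(\ell\text{ even}),\qquad \fL=p^m\fA,\ \ \fL^*=p^m\fP\quad(\ell\text{ odd}),
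\]
and put $H=1+\fL$ and $J=\cO^\times H$. Let $\theta$ be a character of $J$ which equals $\Psi_\beta$ on $H$.
\begin{enumerate}
\item[(a)] If $\pi$ contains $\theta$ and $u$ represents $\chi$, then
\begin{equation}\label{formula}
\Delta(s,\chi)^{-1}=\theta\Big(\frac{u+\beta}{u+b}\Big)\,\chi(D(u)).
\end{equation}
\item[(b)] If $k\in K$ and $k\beta k^{-1}\in\beta+\fL^*$, then $k\in J$. The representation $\mathrm{Ind}_J^K\theta$ is irreducible.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $\Psi_\beta$ is a character of $H$ which is stable under $\cO^\times$.

(a) For $x\in\fL$ we have $\det(1+x)\equiv\prod(1+x_{ii})\bmod p^\ell$, in a basis adapted to the flag if $\ell$ is odd. So $\chi\circ\det=\Psi_u$ on $1+\fL^*$, and \eqref{gauss} applies. At $y=(u+\beta)(1+x)$ its integrand is
\begin{equation}\label{integrand}
\ang{nu+b}\,\theta(u+\beta)^{-1}\chi(P(u))^{-1}\prod_{i=1}^n\ang{ux_{ii}}\chi(1+x_{ii})^{-1}\cdot v .
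\end{equation}
The off-diagonal entries of $x$ have total volume $p^{-n\ell\rho}$. The integrals over $x_{ii}\in p^m\Z_p$ are the same as those occurring in $\gamma(s,\chi)$ and $\gamma(s,\omega\chi)$, for which $\beta$ is replaced by $0$ and $b$. Dividing gives \eqref{formula}.

(b) Such a $k$ centralizes $\beta$ modulo $p^m$, so $k\in\cO^\times K(m)$. This group is $J$ if $\ell$ is even. If $\ell$ is odd we may assume $k=1+p^mx$, and then $[x,\beta]\in\fP$. The kernel of $\mathrm{ad}\,\beta$ on $M/pM$ is $\F_p[\beta]$. It has dimension $n$ and lies in $\fA/pM$. By counting dimensions, $\mathrm{ad}\,\beta$ maps $\fA/pM$ onto $\fP/pM$, and hence $x\in\fA$.

If $k\in K$ intertwines $\theta$, restriction to $K(m')$ gives $k\in\cO^\times K(m)$. So $k$ normalizes $H$ and fixes $\Psi_\beta$, whence $k\in J$. Mackey's criterion gives irreducibility.
\end{proof}

\begin{lemma}\label{generate}
Let $n\le p+1$, $b\in p\Z_p$ and $\cO=\Z_p[z]/(z(z+b)^{n-1})$. Then $\Z_p^\times$ and the elements $1+xz$ with $x\in\Z_p^\times$ generate a dense subgroup of $\cO^\times$.
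\end{lemma}

\begin{proof}
We have $\cO/p\cO=\F_p[z]/(z^n)$. Let $i\ge0$ and $0\le j<n$, not both zero. It suffices to find an element of the subgroup which is congruent to $1+wp^iz^j$ modulo $(p^iz^{j+1},p^{i+1})$, with $w\in\Z_p^\times$. For $j=0$ we take a scalar.

For $1\le j\le p-1$, choose integers $\nu_1,\dots,\nu_{p-1}$ such that, for $1\le k\le p-1$, the sum $\sum_x\nu_xx^k$ is $1$ modulo $p$ if $k=j$ and $0$ otherwise. This is a Vandermonde system. If $i=0$, the truncated logarithm shows that $\prod_x(1+xz)^{\nu_x}$ works. If $i\ge1$, we take the product with the same exponents of
\[
\frac{1+(1+p^i)xz}{1+xz}=1+p^i\frac{xz}{1+xz}.
\]

There remains $j=p=n-1$. Here $z^{p+1}\in p^2\cO$. So $\binom{p^{i+1}}kz^k$ is divisible by $p$ to the power $i+1-v_p(k)+2\lfloor k/(p+1)\rfloor$. This is at least $i+1$ for all $k\ge1$ other than $k=p$. Since $\binom{p^{i+1}}p$ has valuation $i$, the element $(1+z)^{p^{i+1}}$ works.
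\end{proof}

\subsection{A converse to stability}

\begin{theorem}\label{local}
Let $\pi$ be generic, let $n\le p+1$, and assume that $(n,p^\ell,\fa(\pi))$ is neither $(3,8,8)$ nor $(4,9,8)$. Suppose that $\Delta(s,\chi)$ equals a constant $\lambda$ for all $\chi$ with $\fa(\chi)=\ell$. Then $\lambda$ is a root of unity, whose order is a power of $p$ if $n\le p$. If its order is prime to $p$, then $\lambda=1$ and $\pi$ has a Borel vector of level $\ell$.
\end{theorem}

\begin{proof}
\emph{Step 1: $\pi$ has a $K(\ell)$-fixed vector.}
For a supercuspidal $\tau$ on $\GL_d$ put $\slp(\tau)=f(\tau)/d$. We use the following standard facts (see \cite{Bu,LR,MP}). The depth of $\tau$ is $\slp(\tau)-1$. We have $\slp(\tau\chi)\le\max(\slp\tau,\slp\chi)$, with equality if $\slp\tau\neq\slp\chi$. If all members $\tau_j$ of the supercuspidal support of $\pi$ have depth at most $\ell-1$, then so has $\pi$, and $\pi$ has a $K(\ell)$-fixed vector.

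By hypothesis $\gamma(s,\pi\chi)$ is a monomial of degree $n\ell$ whenever $\fa(\chi)=\ell$. By \eqref{monomial}, no $\tau_j$ is a character of conductor $p^\ell$. Also $\sum n_j\slp(\tau_j\chi)=n\ell$, where $\tau_j$ lives on $\GL_{n_j}$.

Suppose that some $\slp(\tau_j)>\ell$. Then for each $\chi$ there is an $i$ with $\slp(\tau_i\chi)<\ell$. This forces $\slp(\tau_i)=\ell$, and so $n_i\ge2$. One $\tau_i$ cannot serve two characters which differ on $1+p^{\ell-1}\Z_p$, so there are at least $p-1$ such $i$. The $\tau_j$ with $\slp(\tau_j)>\ell$ cannot consist of a single character, because $\fa(\omega)<\ell$. Hence $n\ge2(p-1)+2>p+1$, a contradiction.

\medskip
\emph{Step 2: $\pi$ contains a character $\Psi_\beta$ of $K(m')$ with $\beta$ regular.}
By the Iwasawa decomposition there are a $K(\ell)$-invariant Whittaker function $W$ and a diagonal matrix $t$ of powers of $p$ with $W(t)\ne0$. The integers $\nu_i=v_p(t_i/t_{i+1})$ are at least $-\ell$. Choose $(W,t)$ with $\sum\nu_i$ minimal. By averaging, which does not change $W(t)$, we may assume that the upper unipotent matrices $x\in K$ act on $W$ by $\ee(\sum p^{\nu_i}x_{i,i+1})$.

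If $\nu_i>-\ell$, then $W$ is fixed by $\left(\begin{smallmatrix}1_i&X\\&1_{n-i}\end{smallmatrix}\right)$ for all $X\equiv0\bmod p^{\ell-1}$. Its translate by $t'=\diag(p1_i,1_{n-i})$ is then $K(\ell)$-invariant and non-zero at $tt'^{-1}$, against minimality. So all $\nu_i=-\ell$. Any $\Psi_\beta$ occurring in $W$ therefore has, modulo $p^m$, ones on the subdiagonal of $\beta$ and zeros below it. Such a $\beta$ is regular. Restricting $\Psi_\beta$ to scalars shows that $p\mid b$.

Let $u$ represent $\chi$. Since $f(\pi\chi)=n\ell$, (G1) and \eqref{fourier} show that $u+\beta\in K$. Thus \eqref{gauss} holds with $\fL=p^mM$. For $\fa(\eta)\le m$ it gives $\Delta(s,\chi\eta)=\eta(D(u))^{-1}\Delta(s,\chi)$. Hence $D(u)\equiv1\bmod p^m$ for all units $u$.

In general, if $D(u)\equiv1\bmod p^j$ for all units $u$, then coefficientwise
\begin{equation}\label{poly}
P(u)\equiv u^{n-1}(u+b)+\kappa\,p^{j-1}(u^{p-1}-1)\pmod{p^j},
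\end{equation}
where $\kappa\in\Z_p$, and $\kappa=0$ if $n\le p$. Indeed, $P(u)-u^{n-1}(u+b)$ has degree at most $n-2\le p-1$. Divide it by $u^{p-1}-1$. Evaluation at the $(p-1)$-th roots of unity shows that the remainder vanishes modulo $p^j$. Evaluation at $1+p$ then shows that $p^{j-1}$ divides the quotient.

\medskip
\emph{Step 3: the case where $\beta$ is not nilpotent modulo $p$.}
By \eqref{poly} this requires $n=p+1$ and $m=1$. As only $\beta\bmod p$ matters, we may assume that
\[
P(u)=u^{p+1}+\kappa(u^{p-1}-1),\qquad\kappa\in\Z_p^\times .
\]
Choose $v$ in the $\Psi_\beta$-eigenspace on which $\cO^\times$ acts by a character $\theta$. Put $g=u+\beta$.

Suppose that $\ell=3$. Let $\eta$ satisfy $\eta(1+px)=\ee(x/p)$, and put $h_\pm=1\pm pg^{-1}\in\cO^\times$. For $y\in g+pM$ we have
\[
\ang{\tr h_\pm y}=\ang{\tr y}\,\ang{\pm np}\,\eta(\det g^{-1}y)^{\pm1}.
\]
So the substitution $y\mapsto h_\pm y$ in \eqref{gauss} gives
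\[
\frac{\gamma(s,\pi\chi\eta^{\pm1})}{\gamma(s,\pi\chi)}=\frac{\ang{\pm np}}{\eta(\det gh_\pm)^{\pm1}\,\theta(h_\pm)\,\chi(\det h_\pm)} .
\]
Since $h_+h_-=1-p^2g^{-2}\in K(2)$, the product of these two quotients is $\ee(-\tr(g^{-1})/p)$. The same holds for $n=1$. As $\Delta$ is constant, we get $P'(u)/P(u)=\tr g^{-1}\equiv n/u\bmod p$. But $P(u)\equiv u^{p+1}$ and $P'(u)\equiv u^p-\kappa u^{p-2}$ on units. So $p\mid\kappa$, a contradiction.

Suppose that $\ell=2$. Since $\beta\in K$, (G2) and \eqref{fourier} give $\fa(\pi)=2n$. So $p\neq3$ by our hypothesis. A multiple root of $P$ modulo $p$ would satisfy $u^2=\kappa$ and $2u^{p-1}=1$, which is impossible for $p\ne3$. Thus $\cO$ is a product of unramified extensions of $\Z_p$.

The integrand \eqref{integrand} does not depend on $x$, so we may evaluate the integrand of \eqref{gauss} at the Teichm\"uller representative $[g]\in\cO^\times$. We have $\tr[g]=\tr[g]^p\equiv\tr g^p\bmod p^2$. It follows that $\lambda$ is a root of unity of order prime to $p$ times $\ee(R(u)/p)$, where
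\[
R(u)=p^{-1}\big(\tr(u+\beta)^p-nu^p\big).
\]
Now $\tr\beta=0$, $\tr\beta^2=-2\kappa$ and $p\mid\tr\beta^p$. So $R\in\Z_p[u]$ has degree $p-2$, and its leading coefficient $-(p-1)\kappa$ is a unit. Hence $R(u)$ is a unit for some unit $u$. Therefore $\lambda$ is a root of unity of order divisible by $p$, and the theorem holds in this case.

\medskip
\emph{Step 4: the case where $\beta$ is nilpotent modulo $p$.}
We use the notation of Lemma \ref{exact}. If $\ell$ is odd, $H$ acts on the $\Psi_\beta$-eigenspace of $K(m')$ through the abelian group $H/(1+p^{2m}\fA)\cong p^m\fA/p^{2m}\fA$. So, after changing $\beta$ modulo $p^m$, we may assume for either parity that $\pi$ contains the character $\Psi_\beta$ of $H$. The abelian group $\cO^\times$ preserves its eigenspace. Hence $\pi$ contains an extension $\theta$ to $J$, and \eqref{formula} holds.

The two arguments in \eqref{formula} lie in the pro-$p$ groups $1+\fP$ and $1+p\Z_p$. So the order of $\lambda$ is a power of $p$. If $\fa(\eta)\le m'$, then $u$ also represents $\chi\eta$. Therefore $D(u)\equiv1\bmod p^{m'}$, and \eqref{poly} holds with $j=m'$. It remains to construct a Borel vector when $\lambda=1$, which we assume from now on.

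\medskip
\emph{Step 5: $p$ divides $\kappa$.}
Suppose not. Then $n=p+1$. With $h=m'-1$ we have $v_p(\sigma_2)=v_p(\sigma_n)=h$, and $v_p(\sigma_k)\ge h$ for all $k\ge2$. By nilpotence $h\ge1$.

Take $u=1-b$ and $y=1+\beta-b$. By \eqref{formula}, $\theta(y)^{p^{m+1}}=1$. From $(1+\fP^k)^p\subset1+\fP^{\min(k+n,\,kp)}$ and $p^2\ge n$ we get $y^{p^2}\in1+p\fA$, and hence $y^{p^{m+1}}\in H$. Thus
\begin{equation}\label{binomial}
\sum_{j=1}^{p^{m+1}}\binom{p^{m+1}}{j}\tr\big(\beta(\beta-b)^j\big)\equiv0\pmod{p^\ell}.
\end{equation}
The $j$-th trace is an integral polynomial in the $\sigma_k$, homogeneous of weight $j+1$ when $\sigma_k$ has weight $k$. It vanishes when $\sigma_2=\dots=\sigma_n=0$. The binomial coefficient has valuation $m+1-v_p(j)$. So a monomial with $d$ factors contributes a term of valuation at least
\[
(m+1-v_p(j))+h+(d-1)=\ell+d-1-v_p(j).
\]
It can matter only if $d\le v_p(j)$, and then $j+1\le(p+1)d\le(p+1)v_p(j)$. The solutions are $j=p$, and also $j=4$ and $j=8$ when $p=2$. By Newton's identities the corresponding terms of the traces are
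\[
\pm n\sigma_n,\qquad-5\sigma_2\sigma_3,\qquad3\sigma_3^3 .
\]
Their contributions to \eqref{binomial} have valuations exactly $\ell-1$, $\ell-2+h$ and $\ell-3+2h$. The last is present only if $m\ge2$.

If $p$ is odd or $h\ge2$, the sum \eqref{binomial} thus has valuation $\ell-1$, a contradiction. If $p=2$ and $\ell=4$, there are three terms of valuation $3$, and the same contradiction results. There remains $p=2$, $\ell=3$. Here $v_2(\det\beta)=1$, so $\fP=\beta\fA$ and $\beta+\fL^*=\beta(1+2\fA)$. Then (G2) and \eqref{fourier} give $\fa(\pi)=8$, which we have excluded.

\medskip
\emph{Step 6: the Borel vector.}
We now have $P(u)\equiv u^{n-1}(u+b)\bmod p^{m'}$, and $b\bmod p^{m'}$ is determined by $\omega$. Since $p^{m'}M\subset\fL^*$, we may take $\beta$ to be the companion matrix with $P(u)=u^{n-1}(u+b)$, for a $b$ depending only on $\omega$. Choose $\theta$ afresh for this $\beta$.

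Now $D=1$. By \eqref{formula}, $\theta$ is trivial on $1+x(\beta-b)$ for all units $x$, and it equals $\omega$ on scalars. By Lemma \ref{generate}, $\theta$ is determined by $\omega$. By Lemma \ref{exact}(b), $\pi$ contains the irreducible representation $\mathrm{Ind}_J^K\theta$, which depends only on $\omega$ and is trivial on $K(\ell)$.

Let $\pi_0$ be the irreducible principal series induced from $(1,\dots,1,\omega)$. It has $\Delta=1$ and $\fa(\pi_0)<\ell$, so everything above applies to it. Hence $\pi_0$ also contains $\mathrm{Ind}_J^K\theta$. By Frobenius reciprocity, $\mathrm{Ind}_J^K\theta$ has a non-zero vector on which the upper triangular $k\in K$ act by $\omega(k_{nn})$. It is fixed by $K(\ell)$, so it gives a Borel vector of level $\ell$ in $\pi$.
\end{proof}

\subsection{The theorem}

\begin{theorem}\label{main}
Let $F$ be a newform on $\GL_n$ of level $N$, with any nebentypus.
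\begin{enumerate}
\item[(a)] Every multiple of $N^*$ is admissible for $F$, and $N^*\mid N\mid(N^*)^{n-1}$.
\item[(b)] Let $c$ be admissible, and suppose that every prime $p$ with $v_p(c)<v_p(N)$ satisfies $p\ge n-1$. Then $N^*\mid c$, except possibly in the two cases \eqref{sporadic}.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) We have $N_\psi\mid N^*$. A Borel vector of level $\ell$ is also one of every higher level. So if $N^*\mid c$ and $p\in S$, then $\pi_p$ has a Borel vector of level $v_p(c)$. Now apply Lemma \ref{stable} and Theorem \ref{criterion}. The last assertion of Lemma \ref{stable} gives $N\mid(N^*)^{n-1}$.

(b) By Theorem \ref{criterion}, $\Delta_p$ is a constant $\lambda_p$ for $p\in S'$, and $\prod\lambda_p=\varepsilon$. Outside \eqref{sporadic}, Theorem \ref{local} applies at each $p\in S'$. If $2$ were special, then $n=3$ and all these $\lambda_p$ would have odd order, contrary to $\varepsilon=-1$. So $S'=S$ and $\varepsilon=1$.

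For $p\ge n$ the order of $\lambda_p$ is a power of $p$. Hence, if $n-1\in S$, the order of $\lambda_{n-1}$ is prime to $n-1$, and so $\lambda_{n-1}=1$. The other $\lambda_p$ have coprime orders and product $1$, so they equal $1$ too. By Theorem \ref{local}, $v_p(N^*)\le v_p(c)$ for all $p\in S$. For $p\notin S$ this inequality is clear.
\end{proof}

\begin{remark}
Let $n=3$, $2^3\,\|\,c$ and $2^8\,\|\,N$. Steps 1--4 still show that the order of $\lambda_2$ is a power of $2$. So $c$ is admissible if and only if the odd part of $N^*$ divides $c$, $8\nmid N_\psi$, and $\Delta_2=1$ for the two primitive characters modulo $8$. This completes the list of admissible moduli on $\GL_3$.
\end{remark}

\section{Examples}

We obtain newforms from local data by the usual Poincar\'e series $\sum_{\gamma\in\PGL_n(\Q)}\phi(\gamma g)$. Here $\phi=\prod\phi_v$ is a test function on $\PGL_n(\A)$ with $\phi(1)\ne0$. The series is non-zero if $\phi_\infty$ has small support, and it is cuspidal if one $\phi_p$ is a supercuspidal matrix coefficient. This has two consequences. A supercuspidal representation of $\PGL_n(\Q_p)$ is the component of a cuspidal representation which is unramified at all other primes. Also, by using an auxiliary prime, a character of an open subgroup of $\GL_n(\Z_p)$ which is trivial on scalars occurs in the $p$-component of some cuspidal representation of $\PGL_n(\A)$.

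\begin{theorem}\label{small}
Let $p$ be any prime and let $\ell\ge2$ be coprime to $n$. There is a newform on $\GL_n$ with trivial nebentypus such that $N=p^{(n-1)\ell}$ and $N^*=p^\ell$.
\end{theorem}

\begin{proof}
Let $\fA$ be the order preserving a complete flag modulo $p$, with radical $\fP=\varpi\fA$ and $\varpi^n=p$. Put $\beta=\varpi^\ell$ and $k=(n-1)\ell-n\ge1$. Then $\Psi_\beta$ is a character of $1+\fP^k$. The characteristic polynomial $X^n-p^\ell$ of $\beta$ is irreducible, so
\[
\beta=g\begin{pmatrix}0&1_{n-1}\\p^\ell&0\end{pmatrix}g^{-1}\in g\,\fI^*g^{-1}
\]
for some $g$. Hence $\Psi_\beta$ is trivial on $(1+\fP^k)\cap gI(\ell)g^{-1}$. So there is a non-zero test function on $\PGL_n(\Q_p)$ which transforms by $\Psi_\beta^{-1}$ on the left and is invariant under $gI(\ell)g^{-1}$ on the right. It acts non-trivially in some irreducible representation $\tau$.

This $\tau$ contains $\Psi_\beta$ and has a Borel vector of level $\ell$. As $(k,n)=1$, it is supercuspidal \cite{Ca}. Since $(\fP^k)^*=\fP^{\ell+1}$, (G2) and \eqref{fourier} give $\fa(\tau)=(n-1)\ell$. Globalizing $\tau$, we get $N=p^{(n-1)\ell}$ and $N^*\mid p^\ell$. Theorem \ref{main}(a) forces $N^*=p^\ell$.
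\end{proof}

\begin{theorem}\label{counter}
Let $\ell\ge2$. Suppose that $p\le n-2$, or that $(n,p^\ell)$ is $(3,8)$ or $(4,9)$. Then there are a newform on $\GL_n$ with trivial nebentypus and an admissible modulus $c$ such that $S=\{p\}$ and $v_p(c)=\ell<v_p(N^*)$.
\end{theorem}

\begin{proof}
In each case we give $\beta$ and $\theta$ as in Lemma \ref{exact}, with $b=0$ and $\theta$ trivial on scalars, for which the right side of \eqref{formula} is $1$. We also show that no irreducible $\pi_p$ containing $\theta$ has a Borel vector of level $\ell$. Globalize $\theta$. Then $v_p(N)>\ell$, since otherwise the new vector would be a Borel vector. Hence $v_p(N^*)>\ell$, while $c=p^{\ell-v_p(N)}N$ is admissible by Theorem \ref{criterion}. Note that $\cO^\times\cap H=1+p^m\cO$.

\medskip
\emph{The case $p\le n-2$.} Take $\beta$ regular with $\beta^n=0$. Then $D=1$, and $\Psi_\beta$ is trivial on $1+p^m\cO$. The minimal number of generators of the $p$-group $(\cO/p\cO)^\times/\F_p^\times$ is the number of $j$ with $1\le j<n$ and $p\nmid j$. This is at least $p$. So the group has a non-trivial character which is trivial on the $p-1$ classes $u+\beta$. Let $\theta$ be this character on $\cO^\times$ and $\Psi_\beta$ on $H$.

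Suppose that $\pi_p$ contains $\theta$ and has a Borel vector of level $\ell$. By irreducibility, some translate of that vector has a non-zero $\theta$-component. So $\theta$ is trivial on $J\cap gI(\ell)g^{-1}$ for some $g$. In particular $\Psi_\beta$ is trivial on $1+(\fL\cap g\fI g^{-1})$. By duality there is a matrix
\[
\beta'\in(\beta+\fL^*)\cap g\,\fI^*g^{-1}.
\]
It is regular, with characteristic polynomial $X^n$ modulo $p^\ell$. So $\beta'\equiv k\beta k^{-1}\bmod p^\ell$ with $k\in K$, and $k\in J$ by Lemma \ref{exact}(b). For any $R\in\Z_p[X]$ with $R(0)$ a unit, $R(\beta')$ lies in $J\cap gI(\ell)g^{-1}$. Thus $\theta(R(\beta))=\theta(R(\beta'))=1$, contrary to the choice of $\theta$.

\medskip
\emph{The case $(3,8)$.} Take $P(u)=u^3+2u+2$. The group $J/H$ is cyclic of order $4$, generated by $y=1+\beta$. The traces of $\beta^2,\dots,\beta^5$ are $-4,\,6,\,8,\,-20$. Hence $\tr\beta(y^4-1)=32$ and $\Psi_\beta(y^4)=1$. We may therefore extend $\Psi_\beta$ by $\theta(y)=-1$. Both primitive characters modulo $8$ are represented by $u=1$, and $\chi(D(1))=\chi(5)=-1$. So $\Delta=1$. As in Step 5, $\fa(\pi_2)=8>2\ell$. By Lemma \ref{stable} there is no Borel vector of level $3$.

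\medskip
\emph{The case $(4,9)$.} Take $P(u)=(u^2+1)^2$. Then $\cO/3\cO=\F_9[z]/(z^2)$, with $\beta=i+z$. The components of $y_\pm=\pm1+\beta$ in the $3$-part $1+\F_9z$ of $(\cO/3\cO)^\times$ are $1+z/(i\pm1)$, and they form a basis of it. We have $y_\pm^{24}\in H$, and all eigenvalues of $y_\pm^{24}$ equal $2^{12}$. As $\tr\beta=0$, this gives $\Psi_\beta(y_\pm^{24})=1$.

So $\Psi_\beta$ has extensions to $J$ of $3$-power order which take any prescribed cube roots of unity at $y_+$ and $y_-$. Choose $\theta(y_\pm)=\ee(\mp1/3)$. If $u=\pm1$ represents $\chi$, then $\chi(D(u))=\chi(4)=\ee(\pm1/3)$, so $\Delta=1$. As in Step 3, $\fa(\pi_3)=8>3\ell$. By Lemma \ref{stable} there is no Borel vector of level $2$.
\end{proof}

\end{document}
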